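# Sign coverings and the Brouwer degree: a short proof of the Franek–Ratschan theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franek and Ratschan proved that a sign covering of the boundary of an oriented cubical set determines the degree of a map if and only if every boundary box carries a nonzero sign. We prove this with one straight-line homotopy and one explicit quadratic map. We also give a short proof that their algorithm computes the degree: each recursive call is one application of Stokes' formula.

## 1. Results and earlier work

Let $\Omega$ be an oriented cubical set of dimension $d\ge1$ in $\mathbb R^n$, and let $\partial\Omega$ be an oriented boundary of it. These are finite sets of oriented boxes, with unions $|\Omega|$ and $|\partial\Omega|$. Neither union need be a manifold. Section 2 recalls the definitions.

A *sign covering* $\sigma$ gives each box $a\in\partial\Omega$ a label $\sigma(a)\in\{-1,0,1\}^d$. It is *sufficient* if no label is the zero vector. Let $\mathcal F(\sigma)$ be the set of continuous maps $f:|\Omega|\to\mathbb R^d$ that have no zero on $|\partial\Omega|$ and satisfy

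$$\sigma_i(a)\,f_i>0\ \text{ on } a\qquad\text{whenever }\sigma_i(a)\ne0. \tag{1}$$

In the language of [4], $f\in\mathcal F(\sigma)$ says that the degree of $f$ is defined and that $\sigma$ is a sign covering with respect to $f$. We write $\deg(f,\Omega)$ for $\deg(f,\Omega,0)$.

The main theorem of Franek and Ratschan [4, Theorem 2.9] is the following.

**Theorem A.** *Let $f\in\mathcal F(\sigma)$. Then $\sigma$ determines the degree, meaning that all maps in $\mathcal F(\sigma)$ have the same degree as $f$, if and only if $\sigma$ is sufficient. If $\sigma$ is not sufficient and $d\ge2$, then every integer is the degree of a map in $\mathcal F(\sigma)$.*

The last sentence comes from their proof rather than their statement. Their proof also yields a recursive procedure $\mathrm{Deg}$, recalled in Section 4, that finds the degree from the labels. We prove this effective form too [4, Theorem 3.6 and its proof].

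**Theorem B.** *If $\sigma$ is sufficient and $f\in\mathcal F(\sigma)$, then every run of $\mathrm{Deg}$ on the labelled boxes of $\partial\Omega$ returns $\deg(f,\Omega)$. For an interval-computable map on a box with no zero on the boundary, the full algorithm of [4] terminates and returns the degree.*

**Earlier proofs.** Computing the degree recursively from signs goes back to Stenger [12] and Kearfott [6], and for boxes to Aberth [1]. The only proofs of Theorems A and B in this generality that I know are those in [4]. The later paper [11] quotes the result from there.

In [4], sufficiency is proved by induction on the dimension. The proof uses a quoted dimension-reduction formula and a lemma that decomposes $\partial\Omega$ into oriented cubical sets (Lemma 2.8, Appendix A). Necessity uses $\pi_{d-2}(S^{d-1})=0$, $\pi_{d-1}(S^{d-1})=\mathbb Z$ and Tietze's theorem. Theorem B further needs a theory of balanced lists (Lemma 3.4, Appendix B), invariance under five list operations (Lemma 3.5), and a simultaneous induction on two statements.

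**What is new.** The contribution is the proofs, which use none of these intermediate results.

- Theorem A is proved directly from three basic properties of the degree, without induction on the dimension.
- For Theorem B, the degree and the output of the algorithm are shown to equal the same integral. The dimension reduction, including its sign, is a one-line computation.

Section 5 shows that the decomposition lemma is false as stated, so avoiding it also closes a gap.

**Credit for the tools.** The straight-line homotopy is the classical Poincaré–Bohl argument; see [13] and [10] for its use with sign conditions and with covers. Expressing the degree as an integral is due to Kronecker and Heinz [5]; see also [8, 9]. The paper [7] reads the degree of a labelling as a signed volume.

## 2. Definitions

**Boxes and chains.** A *$k$-box* in $\mathbb R^n$ is a product of $k$ nondegenerate compact intervals and $n-k$ points. An orientation of a box $a$ is a sign $o(a)=\pm1$. The upper and lower faces in the $i$-th nondegenerate direction have the induced orientations $(-1)^{i+1}o(a)$ and $(-1)^{i}o(a)$.

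Given finitely many boxes, cut $\mathbb R^n$ along all the coordinate hyperplanes through their vertices. Each box becomes a union of closed cells of this grid, and it contains every cell whose centre it contains.

A *$k$-chain* $C$ is an integer combination of $k$-cells, identified with its subdivisions. Its support $|C|$ is the union of the cells with nonzero coefficient. An oriented box is regarded as the sum of its equally oriented cells. For a list $L$ of oriented boxes, $[L]$ denotes their sum. The boundary of a box is the sum of its oriented faces. This extends linearly to chains, and $\partial\partial=0$.

**Cubical sets** [4, Definitions 2.4 and 2.5, with the explanation following them]. An *oriented cubical set* $\Omega$ is a finite set of oriented $d$-boxes in which any two boxes meet in dimension at most $d-1$. An intersection of dimension $d-1$ must lie in a face of each box and receive opposite orientations from them.

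Call a $(d-1)$-cell *free* if it lies in exactly one box of $\Omega$, and in a face of that box. An *oriented boundary* $\partial\Omega$ is a finite set of oriented $(d-1)$-boxes whose $(d-1)$-cells are exactly the free cells, each occurring once and with its induced orientation. All other cells in faces of boxes of $\Omega$ cancel in pairs, so

$$[\partial\Omega]=\partial[\Omega]. \tag{2}$$

**Degree.** Let $C$ be a $d$-chain, and let $f:|C|\to\mathbb R^d$ be continuous with no zero on $|\partial C|$. As usual, $\deg(f,C)$ is the image of the relative cycle $C$ in $H_d(\mathbb R^d,\mathbb R^d\setminus\{0\})=\mathbb Z$. Put $\deg(f,\Omega)=\deg(f,[\Omega])$.

By excision, this is the ordinary degree on an oriented manifold when the zeros lie in the manifold part of $|\Omega|$, which is how [4] describes it. We use only the following standard properties (see [2] for the homological degree).

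- **(D1)** The degree is invariant under homotopies with no zero on $|\partial C|$.
- **(D2)** $\deg(f,C+C')=\deg(f,C)+\deg(f,C')$ whenever the right side is defined.
- **(D3)** If $B$ is an oriented box and all zeros of $f$ in $B$ are interior and nondegenerate, then $\deg(f,B)=o(B)\sum_{f(x)=0}\operatorname{sign}\det Df(x)$. In particular, the degree is $0$ if there are no zeros.

## 3. Proof of Theorem A

**Suppose that $\sigma$ is sufficient.** Let $g\in\mathcal F(\sigma)$. For $0\le t\le1$, the map $(1-t)f+tg$ satisfies (1). Every boundary box has a nonzero label, so this map has no zero on $|\partial\Omega|$. By (D1), $\deg(g,\Omega)=\deg(f,\Omega)$.

**Suppose that $\sigma(F)=0$ for some $F\in\partial\Omega$.** We add one nondegenerate zero to $f$, next to $F$.

Let $p$ be the centre of a $(d-1)$-cell of $F$. It lies in no other box of $\partial\Omega$. It lies in exactly one box $B\in\Omega$, in the relative interior of a face. Since $f(p)\neq0$, there are an index $l$ and a sign $s$ with $sf_l(p)>0$.

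Take a $d$-box $K\subset B$, oriented like $B$, with $p$ at the centre of one of its faces. Choose it so small that $sf_l>0$ on $K$, and that $K$ meets no box of $\Omega$ or $\partial\Omega$ other than $B$ and $F$. In suitable affine coordinates,

$$K=[-3,3]^{d-1}\times[0,3],\qquad p=0,\qquad K\cap|\partial\Omega|\subset\{x_d=0\}.$$

Let $h:K\to\mathbb R^d$ have $l$-th component $s(|x|^2-1)$ and remaining components $x_1,\dots,x_{d-1}$. Let $\varphi:K\to[0,1]$ be continuous, equal to $1$ for $|x|\le2$ and to $0$ for $|x|\ge3$. Define

$$g=(1-\varphi)f+\varphi h\ \text{ on }K,\qquad g=f\ \text{ elsewhere}.$$

The map $g$ is continuous, because $\{x\in K:|x|<3\}$ is open in $|\Omega|$.

In $K$ we have $sg_l>0$ where $|x|>1$, and $g=h$ where $|x|\le2$. Hence the only zero of $g$ in $K$ is the interior point $(0,\dots,0,1)$, where the Jacobian determinant is $\pm2$.

Thus $g$ has no zero on $|\partial\Omega|$. It equals $f$ on every boundary box except $F$, and (1) imposes nothing on $F$. So $g\in\mathcal F(\sigma)$. Since $g=f$ on the support of $[\Omega]-K$, properties (D2) and (D3) give

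$$\deg(g,\Omega)-\deg(f,\Omega)=\deg(g,K)-\deg(f,K)=\pm1.$$

Therefore $\sigma$ does not determine the degree.

If $d\ge2$, replacing the component $x_1$ of $h$ by $-x_1$ reverses the sign of this difference. Repeating the construction then reaches every integer. ∎

For $d=1$ the degree is $\frac12\sum_{a\in\partial\Omega}o(a)\operatorname{sign}f(a)$. This is bounded independently of $f$, so the last sentence of the theorem does need $d\ge2$.

## 4. Proof of Theorem B

### The procedure

A *list of rank $k$* is a finite list of pairs $(a,\tau)$, where $a$ is an oriented $(k-1)$-box and $\tau\in\{-1,0,1\}^k$ is its label. The boxes may overlap or repeat. The list is *sufficient* if no label is zero.

On a list $L$ of rank $k$, the procedure $\mathrm{Deg}$ of [4, §3.2] runs as follows.

1. If $k=1$, return $\frac12\sum_{(a,\tau)\in L}o(a)\tau_1$. If $L$ is empty, return $0$.
2. Choose any $l\in\{1,\dots,k\}$ and $s=\pm1$. Call $(a,\tau)$ *selected* if $\tau_l=s$.
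3. Split the oriented faces of each selected box into finitely many pieces, so that each piece either lies in an unselected box or meets every unselected box in dimension less than $k-2$. Cutting along the grid always achieves this. Discard the pieces of the second kind.
4. Give each remaining piece the label of any unselected box containing it, with the $l$-th entry deleted. These pieces form a list $L'$ of rank $k-1$. Return $s(-1)^{l+1}\mathrm{Deg}(L')$.

Say that a smooth map $u:\mathbb R^n\to[-\frac12,\frac12]^k$ *fits* $L$ if

$$u_i=\tau_i/2\ \text{ on } a\qquad\text{whenever }(a,\tau)\in L\text{ and }\tau_i\ne0.$$

We use two facts from calculus. The first is Stokes' formula $\int_C d\omega=\int_{\partial C}\omega$, which holds for a box and hence for a chain. The second is the change of variables formula [3, §3.3]: for a smooth map $u$ from an oriented $d$-box $B$ to $\mathbb R^d$,

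$$\int_B du_1\wedge\dots\wedge du_d=\int_{\mathbb R^d}N_B(y)\,dy,\qquad N_B(y)=o(B)\sum_{x\in B,\ u(x)=y}\operatorname{sign}\det Du(x). \tag{3}$$

Here derivatives are taken along $B$.

### The degree is an integral

**Lemma 1.** *Let $\sigma$ be sufficient and $f\in\mathcal F(\sigma)$. Then there is a map $u$ that fits the labelled boxes of $\partial\Omega$, and*

$$\deg(f,\Omega)=\int_{[\Omega]}du_1\wedge\dots\wedge du_d.$$

*Proof.* By (1), the union of the boxes with $\sigma_i=1$ is disjoint from the union of those with $\sigma_i=-1$. Both unions are compact. So there is a smooth $u_i:\mathbb R^n\to[-\frac12,\frac12]$ equal to $\frac12$ on the first and to $-\frac12$ on the second.

For every $y$ in the open cube $Q=(-\frac12,\frac12)^d$, the map $u-y$ belongs to $\mathcal F(\sigma)$. By Sard's theorem, almost every $y$ is a regular value of $u$ on each box of $\Omega$ and is not attained on any face. For such $y\in Q$, Theorem A, (D2) and (D3) give

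$$\deg(f,\Omega)=\deg(u-y,\Omega)=\sum_{B\in\Omega}N_B(y).$$

Integrate over $Q$, which has volume $1$. Each $N_B$ vanishes outside $\overline Q$, so (3) gives the claim. ∎

### The procedure evaluates the integral

**Lemma 2.** *Let $C$ be a $k$-chain, $k\ge1$. Let $L$ be a sufficient list of rank $k$ with $[L]=\partial C$, and let $u$ fit $L$. Then every run of the procedure gives*

$$\mathrm{Deg}(L)=\int_C du_1\wedge\dots\wedge du_k.$$

*Proof.* We use induction on $k$. If $k=1$ or $L$ is empty, the claim is immediate from Stokes' formula.

Otherwise, let $l$ and $s$ be as chosen in step 2. Write $[L]=A+A'$, where $A$ is the sum of the selected boxes and $A'$ is the sum of the unselected ones. Put

$$\eta=du_1\wedge\dots\wedge\widehat{du_l}\wedge\dots\wedge du_k.$$

On a selected box, the form $(u_l+\frac s2)\eta$ equals $s\eta$. On an unselected box $(a,\tau)$ it vanishes. Indeed, either $\tau_l=-s$, so that $u_l+\frac s2=0$ on $a$, or $\tau_j\ne0$ for some $j\ne l$, so that $u_j$ is constant on $a$. Stokes' formula therefore gives

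$$\int_C du_1\wedge\dots\wedge du_k=(-1)^{l+1}\int_{\partial C}\Big(u_l+\frac s2\Big)\eta=s(-1)^{l+1}\int_A\eta. \tag{4}$$

It remains to show that $\int_A\eta=\mathrm{Deg}(L')$. This is the induction hypothesis for $A$, $L'$ and $(u_j)_{j\neq l}$. We check its three assumptions.

*The map $(u_j)_{j\ne l}$ fits $L'$.* Each piece takes its label from a box that contains it.

*The list $L'$ is sufficient.* Suppose that a piece $b$ takes its label from the unselected pair $(a,\tau)$. Then $\tau_l\ne s$. Since $b$ also lies in a selected box, $u_l=s/2$ on $b$, and so $\tau_l\ne-s$. Thus $\tau_l=0$, and deleting this entry leaves a nonzero vector.

*We have $[L']=\partial A$.* Use a grid for all the boxes and pieces involved. The kept and discarded pieces together sum to $\partial A$. By step 3, $[L']$ is obtained from $\partial A$ by deleting exactly those $(k-2)$-cells that lie in no unselected box. But $\partial\partial C=0$ gives $\partial A=-\partial A'$, so these cells already have coefficient zero. ∎

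By (2), Lemma 2 applies with $C=[\Omega]$ and the map $u$ of Lemma 1. This proves the first assertion of Theorem B.

### Termination

The full algorithm receives an $n$-box $B$ with rational endpoints and an *interval-computable* map $f:B\to\mathbb R^n$ with no zero on the boundary. Interval-computable means that for each rational box $a\subset B$ of positive diameter one can compute intervals $I_i(a)\supset f_i(a)$, whose widths tend to $0$ uniformly with the diameter of $a$.

Starting from the faces of $B$, the algorithm labels each box with the signs that these intervals certify. It subdivides the boxes with zero label, say by bisecting a longest side. When no zero label remains, it calls $\mathrm{Deg}$.

By compactness, $\max_i|f_i|\ge\mu$ on the boundary of $B$ for some $\mu>0$. On every sufficiently small boundary box $a$, all the intervals $I_i(a)$ have width less than $\mu$. One of them contains a number of absolute value at least $\mu$, and so excludes $0$. Hence the subdivision stops. (If $n=1$, the faces are points, and one evaluates on shrinking subintervals of $B$ containing them.)

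The result is a sufficient sign covering $\sigma$ with $f\in\mathcal F(\sigma)$. The procedure $\mathrm{Deg}$ stops after at most $n$ calls and, by the first assertion, returns $\deg(f,B)$. This completes the proof of Theorem B. ∎

## 5. A remark on the decomposition lemma

This section is not needed for the proofs. It explains why Lemma 2 is stated for chains rather than for oriented cubical sets.

Lemma 2.8 of [4] concerns labels with exactly one nonzero entry. It asserts that $\partial\Omega$ can be partitioned into oriented cubical sets $D_j$, each with a constant label, such that every box of $\partial D_j$ lies in a box whose label is nonzero in a different position. As stated, this fails in the following example.

Let $\Omega$ consist of the seven positively oriented cubes

$$[i,i+1]\times[j,j+1]\times[0,1],\qquad (i,j)\in\{0,1,2\}^2\setminus\{(0,0),(1,1)\}.$$

Let $\partial\Omega$ consist of the unit boundary squares, let $f\equiv(1,0,0)$, and give every square the label $(1,0,0)$.

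The lemma would force every $D_j$ to have empty boundary. Each horizontal edge of the boundary lies in exactly two boundary squares, which must therefore belong to the same $D_j$. All boundary squares are connected through such edges, so a single $D_j$ contains them all. But the edge $\{(1,1)\}\times[0,1]$ lies in four boundary squares, which is impossible in an oriented cubical set.

Such an edge causes no difficulty for chains, because the recursion needs only $\partial\partial=0$.
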